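\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\s}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\per}{per}

\begin{document}
\title[Freezing on quasicrystals]
{Freezing on quasicrystals of linear complexity and the Fibonacci critical point}
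\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider potentials on the full shift that decay with the distance to an infinite transitive subshift of linear complexity, and we give a necessary and sufficient condition for a freezing phase transition. At the rate $1/n$, freezing occurs exactly when the subshift has bounded powers. This holds for every aperiodic primitive substitution, and it holds for a Sturmian subshift if and only if its angle is of bounded type. For the Fibonacci subshift we determine the critical inverse temperature $\be_*$ and prove that the transition has infinite order: the pressure is $C^\infty$, and its logarithm is asymptotic to $-\kappa/\sqrt{\be_*-\be}$ with an explicit constant $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
This paper is about quasicrystals that appear as equilibrium states at positive temperature. Let $A$ be a finite alphabet, $\s$ the shift on $\Sigma=A^{\N}$, and $V:\Sigma\to[0,\infty)$ a continuous function that vanishes exactly on a subshift $\K$ of zero entropy. The pressure function is
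$$
\CP(\be):=\sup\Big\{h_\mu-\be\int V\,d\mu\Big\},\qquad \be\ge0,
$$
where $\mu$ runs over the $\s$-invariant probability measures. The maximizers are the \emph{equilibrium states}. The function $\CP$ is continuous, non-negative and non-increasing. We put
$$
\be_c:=\inf\{\be\ge0:\ \CP(\be)=0\},
$$
and we speak of a \emph{freezing phase transition} if $\be_c<\infty$.

In Hofbauer's example \cite{Hof}, $\K$ is a fixed point and $V(x)$ is of order $1/n$ when $d(x,\K)=2^{-n}$. Bruin and Leplaideur replaced the fixed point by the Thue--Morse subshift \cite{BL1} and by the Fibonacci subshift \cite{BL2}. In \cite{BL2} they found a fixed point $\wt V$ of a renormalization operator on potentials, and stated that Fibonacci potentials of order $1/n$ freeze. It has since been pointed out that the proofs of freezing in these two papers have gaps, see \cite{BCHL,CKQ}. We do not rely on them.

B\'edaride, Cassaigne, Hubert and Leplaideur \cite{BCHL} proved freezing at the rate $1/n$ for the Thue--Morse subshift. Chazottes, Kucherenko and Quas \cite{CKQ} constructed freezing potentials for arbitrary subshifts. For the two-sided Fibonacci subshift their rate is $(\log n)/n$, and they show that summable variations exclude freezing. The renormalization operator was studied for marked substitutions in \cite{BHL} and for $k$-bonacci substitutions in \cite{Emme}, where a freezing transition is also stated. A freezing criterion aimed at subshifts of positive entropy appears in \cite{JLS}.

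We answer three questions that these works leave open.

$\bullet$ \emph{Which quasicrystals freeze, and at which rates?} It was expected in \cite{BL2} that the Fibonacci case would extend to other substitutions and to general Sturmian subshifts. We give a criterion for all infinite transitive subshifts of linear complexity. At the rate $1/n$ the expectation is correct for all aperiodic primitive substitutions, and it fails for almost every Sturmian angle.

$\bullet$ \emph{Where is the transition?} Ishaq and Leplaideur \cite{IL}, addressing a question from the published version of \cite{BL2}, showed that $\be_c>2$ in the Fibonacci case. For Thue--Morse, \cite{BCHL} gives an upper bound and mentions the exact value as an open problem. We find the exact value in the Fibonacci case.

$\bullet$ \emph{What is its order?} We show that the Fibonacci transition has an essential singularity of Berezinskii--Kosterlitz--Thouless type. Flat transitions have been obtained before by constructing a suitable map \cite{CRL} or a suitable potential \cite{KQ}. Here one occurs for the potential $1/n$ itself.

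\subsection{Results}
Words that occur in points of $\K$ are called \emph{admissible}, and other words are \emph{forbidden}. Let $\CL$ be the set of admissible words and $\CL_n$ the set of those of length $n$. Throughout the paper we assume that every letter is admissible and that $\K$ is
\begin{itemize}
\item infinite;
\item transitive: for all $u,w\in\CL$ there is a word $z$ with $uzw\in\CL$;
\item of linear complexity: $\#\CL_n=O(n)$.
\end{itemize}
For $x\notin\K$, let $\bu(x)$ be the longest admissible prefix of $x$ and $\de(x):=|\bu(x)|$, so that $d(x,\K)=2^{-\de(x)}$. On $\K$ we put $\de=\infty$.

A \emph{rate} is a positive non-increasing sequence $(v(n))_{n\ge1}$ that tends to $v(\infty):=0$ and satisfies $\inf_n v(2n)/v(n)>0$. Let $\CX(v)$ be the set of continuous functions $V$ such that
$$
C^{-1}\,v\circ\de\le V\le C\,v\circ\de\qquad\text{for some }C>0 .
$$
Thus $\CX(1/n)$ contains every potential of the class $\CX_1$ of \cite{BL2} that is positive off $\K$.

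Let $\per(w)\le|w|$ be the least period of a non-empty word $w$. The largest exponent at length $n$ is
$$
\ex(n):=\max\{n/\per(w):\ w\in\CL_n\}\ge1 .
$$
We say that $\K$ has \emph{bounded powers} if $\ex$ is bounded.

\begin{theorem}\label{theo-criterion}
Let $v$ be a rate and $V\in\CX(v)$. There is a freezing phase transition if and only if
\begin{equation}\label{eq-criterion}
\inf_{n\ge1}\ \frac{n\,v(n)}{\log(1+\ex(n))}>0 .
\end{equation}
Moreover:
\begin{enumerate}
\item for $\be>\be_c$, the equilibrium states are the invariant measures carried by $\K$;
\item if $V(x)$ depends only on $\bu(x)$, then on $[0,\be_c)$ the pressure is analytic, and the equilibrium state is unique and has full support. This includes the case $\be_c=\infty$.
\end{enumerate}
\end{theorem}

In \cite{BL2} the conclusion of (2) is stated for all of $\CX_1$. Such potentials are merely continuous away from $\K$, and we make no claim of analyticity or uniqueness below $\be_c$ in that generality.

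\begin{corollary}\label{cor-main}
A potential in $\CX(1/n)$ freezes if and only if $\K$ has bounded powers. In particular:
\begin{enumerate}
\item if $\K$ is linearly recurrent, for instance the subshift of an aperiodic primitive substitution, then $V\in\CX(v)$ freezes if and only if $\inf_n nv(n)>0$;
\item if $\K$ is Sturmian, then $V\in\CX(1/n)$ freezes if and only if the angle has bounded partial quotients. For all other angles the pressure of $V=1/\de$ is positive and analytic on $[0,\infty)$.
\end{enumerate}
\end{corollary}

Our second theorem concerns the subshift of the Fibonacci substitution $H:0\mapsto01,\ 1\mapsto0$. Let $\mu_\K$ be its unique invariant measure and $\ga=\frac{1+\sqrt5}2$. For a finite word $u$ with $|u|_a$ letters $a$, put
$$
f(u):=H(u)0,\qquad \ell(u):=1+\ga^{-1}|u|_0+\ga^{-2}|u|_1 .
$$
Write $u'$ for $u$ without its first letter. In this notation the renormalization fixed point of \cite[Theorem 1]{BL2} is
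$$
\wt V(x)=\log\frac{\ell(\bu(x))}{\ell(\bu(x)')}\quad(x\notin\K),\qquad \wt V|_\K=0,
$$
and it belongs to $\CX(1/n)$.

Let $w_0$ be the empty word and $w_{k+1}:=f(w_k)$, so that $w_1=0$, $w_2=010$, $w_3=010010$. Let $a_k=1$ for even $k$ and $a_k=0$ for odd $k$. Define
$$
U(k,l):=\{u\in\CL:\ u\text{ has prefix }w_ka_k\text{ and suffix }a_lw_l\},
$$
where the prefix and the suffix may overlap, and
$$
t_m(\be):=\ga^{m\be/2}\sum_{u\in U(0,m)}\ell(u)^{-\be},\qquad
\Lambda(\be):=t_0(\be)+2\sum_{m\ge1}t_m(\be).
$$
By Lemma~\ref{lem-Lambda}, the series $\Lambda$ converges for $\be>2$ and there is a unique $\be_*$ with
$$
\Lambda(\be_*)=1 .
$$
It satisfies $\be_*>3$. (A rough summation suggests $\be_*\approx4.1$. This figure is not certified and is not used.) We put
$$
\kappa:=\pi\log\ga\,\Bigg(\frac{\sum_{m\ge1}m^2\,t_m(\be_*)}{|\Lambda'(\be_*)|}\Bigg)^{1/2}.
$$

\begin{theorem}\label{theo-fibo}
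Let $\K$ be the Fibonacci subshift. Let $V=\wt V$, or let $V=v\circ\de$ where, for some $\eps\in(0,1]$,
\begin{equation}\label{eq-v}
\log\frac{n+1}n\le v(n)\le\frac1n+O(n^{-1-\eps}).
\end{equation}
Then:
\begin{enumerate}
\item $\be_c=\be_*$, and $\mu_\K$ is the only equilibrium state for every $\be\ge\be_*$;
\item as $\be\uparrow\be_*$,
$$
\CP(\be)=\exp\Big(-\frac{\kappa+o(1)}{\sqrt{\be_*-\be}}\Big);
$$
\item $\CP$ is $C^\infty$ on $[0,\infty)$, and it is analytic except at $\be_*$.
\end{enumerate}
Furthermore, for every potential $V=g/\de$ with $g$ continuous and positive on $\Sigma$,
\begin{equation}\label{eq-leaf}
\frac{\be_*}{\int g\,d\mu_\K}\le\be_c<\infty .
\end{equation}
\end{theorem}

Condition \eqref{eq-v} covers both $v(n)=1/n$ and the model potential $v(n)=\log\frac{n+1}n$ of \cite{BL2}. The condition $\int g\,d\mu_\K=1$ is the one that describes the stable leaf of $\wt V$ in \cite[Theorem 1]{BL2}. So among the potentials $g/\de$ of this leaf, none freezes at a higher temperature than the fixed point.

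\subsection{Outline of the paper}
Section~\ref{sec-words} contains the combinatorics: two estimates for languages of linear complexity, and the action of $f$ on the Fibonacci language. Theorem~\ref{theo-criterion} is proved in Section~\ref{sec-proof1}, where the main step is a coding of orbits by blocks whose lengths double or halve. Theorem~\ref{theo-fibo} is proved in Section~\ref{sec-proof2}. There we use the matrix indexed by minimal forbidden words that was introduced in \cite{BCHL}. For $\wt V$ it turns out to be exactly a Toeplitz matrix, and the critical behaviour is governed by its finite sections.

The letters $c,C,C_1,\dots$ denote positive constants, and $S_nV:=\sum_{j<n}V\circ\s^j$.

\section{Some properties of $\K$ and its language}\label{sec-words}
\subsection{Known facts}\label{subsec-facts}
A word is \emph{right-special} if it has at least two admissible one-letter extensions to the right. The subshift is \emph{linearly recurrent} if, for some $C$ and all $n$, each word of $\CL_n$ occurs in each admissible word of length at least $Cn$. We use the following results.
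\begin{itemize}
\item Under our standing assumptions $\#\CL_{n+1}-\#\CL_n$ is bounded \cite{Cas}. Hence the number of right-special words of each length is at most some constant $S$.
\item A word with periods $p$ and $d$ and length at least $p+d$ has period $\gcd(p,d)$. This is the Fine--Wilf theorem, see \cite[Chapter 8]{Lot}.
\item Subshifts of primitive substitutions are linearly recurrent. Infinite linearly recurrent subshifts are minimal, have linear complexity, and have bounded powers \cite{DHS}.
\item Sturmian subshifts are minimal and satisfy $\#\CL_n=n+1$. They have bounded powers if and only if the angle has bounded partial quotients \cite{Mig}.
\end{itemize}
By the last two facts, Corollary~\ref{cor-main} follows from Theorem~\ref{theo-criterion}.

\subsection{Powers control the number of extensions}
Let $D(n)$ be the largest number of words of $\CL_{2n}$ that share a prefix of length $n$.

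\begin{lemma}\label{lem-ext}
We have $\log D(n)\le C\log(1+\ex(n))$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Put $h=\lceil n/2\rceil$. Consider the words $w\in\CL_{n+h}$ with a given prefix of length $n$, and call $w_i\dots w_{i+n-1}$, $0\le i<h$, the windows of $w$. A window that is not right-special determines the next letter.

Suppose that a word $s=s_0\dots s_{n-1}$ is the window at two positions $i<i+d$. Then $d\le n/2$ is a period of $s$, so $p:=\per(s)$ divides $d$ by the Fine--Wilf theorem. Therefore $w_{i+n}=s_{n-d}=s_{n-p}$. So every window equal to $s$, except possibly the last one, is followed by a letter that depends only on $s$. Also, at most $1+n/p\le1+\ex(n)$ windows are equal to $s$.

Hence $w$ can be reconstructed from left to right if we know, for each right-special $s\in\CL_n$, the number of windows equal to $s$ and the letter after the last of them. This leaves at most $(\#A\,(2+\ex(n)))^S$ words $w$. Extending twice by $h$ letters, we get $D(n)\le(\#A\,(2+\ex(n)))^{2S}$.
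\end{proof}

\subsection{Powers create entropy near $\K$}

\begin{lemma}\label{lem-entropy}
For every $n\ge1$ there is a subshift $Y_n\subset\Sigma$ on which $\de\ge n/2$ and such that $h_{\rm top}(Y_n)\ge c\,\log(1+\ex(n))/n$.
\end{lemma}

\begin{proof}
The Rauzy graph $\Gamma_m$ has vertex set $\CL_m$, and each word of $\CL_{m+1}$ is an edge from its prefix to its suffix. It has $O(m)$ vertices. It is strongly connected because $\K$ is transitive, and it is not a single cycle because $\K$ is infinite.

Put $k=\lceil\ex(n)\rceil$. If $\ex(n)\ge2$, take $w\in\CL_n$ with period $p=n/\ex(n)$ and put $m=n-p$. Then $w$ describes a closed walk of length $p$ in $\Gamma_m$, so $\Gamma_m$ has a simple cycle $\xi$ of length at most $p$. If $\ex(n)<2$, put $m=n$ and let $\xi$ be any simple cycle. In both cases $n/2\le m\le n$ and $k|\xi|\le Cn$.

Some vertex of $\xi$ has an outgoing edge that is not in $\xi$. Following this edge and returning by a shortest path gives a closed walk $\zeta$ of length at most $Cn$. The $k+1$ closed walks $\xi^i\zeta\xi^{k-i}$, $0\le i\le k$, based at this vertex, are distinct and have the same length, which is at most $2Cn$. So the subshift $Y_n$ of all sequences read along infinite paths of $\Gamma_m$ has entropy at least $\log(k+1)/(2Cn)$. On it $\de>m$.
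\end{proof}

\subsection{Minimal forbidden words of the Fibonacci subshift}\label{subsec-mfw}
In the rest of this section $\K$ is the Fibonacci subshift, $\rho=H(\rho)$ is the fixed point of $H$, and $\ol a=1-a$. The language is closed under reversal, $11$ is its only forbidden word of length two, and
\begin{equation}\label{eq-balance}
\big|\,|u|_1-\ga^{-2}|u|\,\big|<1\qquad(u\in\CL),
\end{equation}
see \cite[Chapter 2]{Lot}. A forbidden word is \emph{minimal} if all its proper factors are admissible. The first assertion of the next lemma is known \cite{MRS}.

\begin{lemma}\label{lem-f}
The minimal forbidden words are the words $z_k:=a_kw_ka_k$, $k\ge0$. The sets $U(k,l)$ are non-empty, $f$ maps $U(k,l)$ bijectively onto $U(k+1,l+1)$, and reversal maps $U(k,l)$ bijectively onto $U(l,k)$.
\end{lemma}

\begin{proof}
The word $f(u_1\dots u_n)$ consists of $n+1$ zeros, with a $1$ between the $i$-th and the $(i+1)$-th zero exactly when $u_i=0$. So $f$ commutes with reversal, and it is a bijection from all words onto the words that begin and end with $0$ and avoid $11$. The letter after the $i$-th zero and the letter before the $(i+1)$-th zero are both $\ol{u_i}$.

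Consequently the occurrences of a word $w$ in $u$ correspond to those of $f(w)$ in $f(u)$, prefixes to prefixes and suffixes to suffixes. An occurrence is preceded (or followed) by $a$ if and only if the corresponding one is preceded (or followed) by $\ol a$. The same holds for occurrences in $\rho$ and in $H(\rho)=\rho$. Hence each of
$$
w,\quad aw,\quad wb,\quad awb
$$
is admissible if and only if the corresponding word among
$$
f(w),\quad \ol af(w),\quad f(w)\ol b,\quad \ol af(w)\ol b
$$
is admissible. In particular $awb$ is minimal forbidden if and only if $\ol af(w)\ol b$ is. Since $z_0=11$, all $z_k$ are minimal forbidden.

Conversely, let $awb$ be minimal forbidden with $w$ non-empty. If $w$ began with $1$, then $a=0$, and the admissible word $wb$ could be extended to the left only by $0$. This would make $awb$ admissible. So $w$ begins with $0$, and by symmetry it ends with $0$. Thus $w=f(y)$ for a shorter word $y$, and $\ol ay\ol b$ is minimal forbidden. By induction $awb$ is some $z_k$.

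The correspondence above shows that $u\in U(k,l)$ if and only if $f(u)\in U(k+1,l+1)$. Words of $U(k+1,l+1)$ begin and end with $0$ and avoid $11$, so they lie in the image of $f$. The assertion on reversal holds because each $w_k$ is a palindrome. Finally, extending $a_mw_m$ to the left until a $1$ appears gives an element of $U(0,m)$.
\end{proof}

\subsection{Results for $\ell$ and $\Lambda$}
Since $|f(u)|_0=|u|+1$ and $|f(u)|_1=|u|_0$, we have
\begin{equation}\label{eq-scaling}
\ell(f(u))=\ga\,\ell(u),\qquad \ell(w_k)=\ga^k .
\end{equation}
A word of $U(0,m)$ contains $w_m$ and at least one more letter. By Lemma~\ref{lem-f} and \eqref{eq-scaling},
\begin{equation}\label{eq-lmin}
\ell(u)\ge\ga^l+\ga^{k-2}\qquad\text{for }u\in U(k,l),\ k\le l .
\end{equation}

To compare $\ell$ with the ordinary length, put $c_0=\ga^3/\sqrt5$ and define $\eta(u)$ by
\begin{equation}\label{eq-eta}
|u|+1=c_0\,\ell(u)-\eta(u).
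\end{equation}
A direct computation gives
\begin{equation}\label{eq-eta2}
\eta(u)-1=\frac{\ga^{-2}|u|_0-\ga^{-1}|u|_1-\ga^{-3}}{\sqrt5},\qquad
\eta(f(u))-1=-\frac{\eta(u)-1}{\ga}.
\end{equation}
Note that $\ga^{-2}|u|_0-\ga^{-1}|u|_1=\ga^{-2}|u|-|u|_1$. So \eqref{eq-balance} gives $0<\eta(u)<1.342$ for $u\in\CL$. If moreover $u$ begins with $1$, then $\eta(u)=\eta(u')-\ga^{-1}/\sqrt5<1.07$. The numbers
$$
\eta_k:=\eta(w_k)=1-(-\ga)^{-k}\ga^{-3}/\sqrt5
$$
lie in $(0.89,1.07)$. They exceed $0.95$ for $k\ge1$, and they exceed $1$ for odd $k$.

\begin{lemma}\label{lem-dom}
For $u\in U(k,l)$ we have
\begin{equation}\label{eq-dom}
\frac{\sqrt{(|w_k|+1)(|w_l|+1)}}{|u|+1}\le q_*(u):=\frac{\ga^{(k+l)/2}}{\ell(u)}<1
\end{equation}
and
\begin{equation}\label{eq-b}
\tfrac13\,\ga^{\max(k,l)}\le b(u):=|u|-\frac{|w_k|+|w_l|}2\le3\,\ell(u).
\end{equation}
\end{lemma}

\begin{proof}
By reversal we may assume $k\le l$. The inequality $q_*<1$ follows from \eqref{eq-lmin}. By \eqref{eq-eta} and the inequality of arithmetic and geometric means, the first inequality in \eqref{eq-dom} holds as soon as
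$$
\ell(u)\,(\eta_k\ga^{-k}+\eta_l\ga^{-l})\ge2\eta(u).
$$
With $\theta=\ga^{k-l}\in(0,1]$, the left side is at least $(1+\ga^{-2}\theta)(\eta_k/\theta+\eta_l)$, by \eqref{eq-lmin}. This expression decreases in $\theta\in(0,1]$ because $\eta_k>\ga^{-2}\eta_l$. So it is at least $1.38\,(\eta_k+\eta_l)$.

If $k$ is odd, then $1.38\,(\eta_k+\eta_l)>1.38\cdot1.95>2\cdot1.342>2\eta(u)$. If $k$ is even, then $u$ is the image under $f^k$ of an admissible word beginning with $1$, so $\eta(u)<1.07$ by \eqref{eq-eta2}. In this case $1.38\,(\eta_k+\eta_l)>1.38\cdot1.78>2\eta(u)$. This proves \eqref{eq-dom}.

Clearly $1\le b(u)\le|u|\le\ga^2\ell(u)$. By \eqref{eq-lmin} and \eqref{eq-eta},
$$
b(u)\ge c_0\Big(\ga^l+\ga^{k-2}-\frac{\ga^k+\ga^l}2\Big)-1\ge c_0\ga^{l-2}-1 .
$$
Hence $2b(u)\ge c_0\ga^{l-2}>\frac23\ga^l$.
\end{proof}

\begin{lemma}\label{lem-Lambda}
For $\be>2$ we have $t_m(\be)\le C(\be)\,\ga^{-m(\be/2-1)}$. The function $\Lambda$ is analytic on $(2,\infty)$ with $\Lambda'<0$, and it takes the value $1$ at a unique point $\be_*$, which is larger than $3$.
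\end{lemma}

\begin{proof}
Put $h=|a_mw_m|\ge\ell(w_m)=\ga^m$. All words of $\CL_n$ occur in a prefix of $\rho$ of length $Cn$. Since $\K$ has bounded powers, occurrences of $a_mw_m$ in $\rho$ are at least $ch$ apart. So for $n\ge h$ the set $U(0,m)$ contains $O(n/h)$ words of length $n$, and it contains no shorter words. As $\ell(u)\ge\ga^{-2}|u|$, we get $t_m(\be)\le C(\be)\ga^{m\be/2}h^{2-\be}$, which gives the bound.

Thus for $\be>2$, $\Lambda(\be)$ is a convergent sum of terms $q_*(u)^\be$ with $0<q_*(u)<1$. So it is analytic, has negative derivative, and tends to $0$ at infinity. The words $1$, $100$, $1010$, $10010010$ belong to $U(0,m)$ for $m=0,1,2,3$, and $\ell$ takes the values $1+\ga^{-2}$, $\ga^2$, $3$, $2\ga^2$ on them. Therefore
$$
\Lambda(3)>(1+\ga^{-2})^{-3}+2\Big(\ga^{-9/2}+\frac{\ga^3}{27}+\frac{\ga^{-3/2}}8\Big)>1.04 .\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{theo-criterion}}\label{sec-proof1}
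In this section $\K$ is again any subshift satisfying the standing assumptions.

\subsection{Condition \eqref{eq-criterion} is necessary}
On the subshift $Y_n$ of Lemma~\ref{lem-entropy} we have $V\le Cv(n)$, because $v$ is a rate. A measure of maximal entropy of $Y_n$ therefore gives
$$
\CP(\be)\ge c\,\frac{\log(1+\ex(n))}n-\be\,C\,v(n)\qquad\text{for all }n .
$$
If $\CP(\be)=0$ for some $\be$, then \eqref{eq-criterion} follows.

\subsection{Condition \eqref{eq-criterion} is sufficient}
We cut each orbit into blocks of dyadic lengths. Dyadic tilings are also used in \cite{CKQ}. Here consecutive blocks have comparable lengths and each block is coded given the previous one, which saves the factor $\log n$.

Put $\omega(n):=nv(n)$. Since $v$ is a rate, $\omega(2n)/\omega(n)$ is bounded above and below by positive constants. By \eqref{eq-criterion} and Lemma~\ref{lem-ext},
\begin{equation}\label{eq-omega}
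\inf_n\omega(n)>0\qquad\text{and}\qquad\log D(n)\le C\omega(n).
\end{equation}
We will use that $\de(x)\le j+\de(\s^jx)$ for all $x$ and $j$.

\subsubsection{The blocks}
Given $x\in\Sigma$, put $s_0=0$, $n_0=1$, and inductively $s_{i+1}=s_i+n_i$ and
$$
n_{i+1}=\begin{cases}
2n_i&\text{if }\de(\s^{s_i}x)\ge5n_i\quad(i\text{ is a \emph{rise}}),\\
\lceil n_i/2\rceil&\text{otherwise}\quad(i\text{ is a \emph{fall}}).
\end{cases}
$$
The $i$-th block is $B_i:=x_{s_i}\dots x_{s_{i+1}-1}$. We claim that
$$
n_i\ge2\quad\Longrightarrow\quad\de(\s^{s_i}x)\ge2n_i .
$$
Indeed, after a rise $\de(\s^{s_{i+1}}x)\ge4n_i=2n_{i+1}$. After a fall with $n_i\ge2$, induction gives $\de(\s^{s_{i+1}}x)\ge n_i=2n_{i+1}$. After a fall with $n_i=1$ there is nothing to prove.

It follows that $B_iB_{i+1}$ is admissible unless $n_i=n_{i+1}=1$. So, given the word $B_i$, the number of possible words $B_{i+1}$ is at most
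$$
D(n_i)D(2n_i)+D(n_i)+\#A\le\tfrac12\,e^{C_1\omega(n_i)},
$$
where $C_1$ exists by \eqref{eq-omega}. Summing over all sequences of blocks that can occur, starting with the last block, we obtain
\begin{equation}\label{eq-kraft}
\sum_{I\ge0}\ \sum_{(B_0,\dots,B_I)}\exp\Big(-C_1\sum_{i<I}\omega(n_i)\Big)\le\sum_{I\ge0}\#A\cdot2^{-I}=2\,\#A .
\end{equation}

\subsubsection{The Birkhoff sums}
Fix $n\ge1$ and let $I=I(x)$ satisfy $s_I<n\le s_{I+1}$. Let $i$ be a fall with $1\le i<I$. We have $n_i/2\le n_{i-1}\le2n_i$, so each position $j$ of $B_{i-1}$ satisfies
$$
\de(\s^jx)\le n_{i-1}+5n_i\le7n_i .
$$
Hence $B_{i-1}$ contributes at least $c\,\omega(n_i)$ to $S_nV(x)$. The sum of $\omega(n_i)$ over all falls $i<I$ is therefore at most $\omega(1)+C\,S_nV(x)$.

Between two rises with $n_i=2^k$ there is a fall with $n_i=2^{k+1}$. So, for each $k$, the number of such rises before $I$ exceeds the number of such falls by at most one. Since $n_i\le n$ for $i<I$, we conclude that
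$$
\sum_{i<I}\omega(n_i)\le C_2\,S_nV(x)+C_2\sum_{2^k\le n}2^kv(2^k).
$$
The last sum does not depend on $x$, and it is $o(n)$ because $v\to0$.

Choose in each $n$-cylinder a point where $S_nV$ is minimal. Different cylinders give different sequences $(B_0,\dots,B_I)$. For $\be=C_1C_2$, \eqref{eq-kraft} now yields
$$
\sum_{w\in A^n}\max_{[w]}e^{-\be S_nV}\le e^{o(n)} .
$$
By the variational principle $\CP(\be)\le0$, so $\be_c<\infty$.

\subsection{Induction on a forbidden word}
We follow the inducing method of \cite{Lep}, which is also used in \cite{BL2,BCHL}. Assume that $V(x)$ depends only on $\bu(x)$, and let $z$ be a forbidden word. A \emph{return word} is a non-empty word $r$ such that $z$ occurs exactly twice in $rz$, as a prefix and as a suffix. Let $R_z$ be the set of return words. On the points of $[z]$ that return infinitely often, the first return map is the full shift over $R_z$.

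Since $z$ is forbidden, $S_{|r|}V$ has a constant value $E(r)$ on $[rz]$. Put
$$
W(r):=e^{-\be E(r)-Z|r|},\qquad\lambda_z(\be,Z):=\sum_{r\in R_z}W(r)\in(0,\infty].
$$

\begin{lemma}\label{lem-induce}
\begin{enumerate}
\item If $\lambda_z(\be,Z)>1$, then $\CP(\be)>Z$.
\item If $\lambda_z(\be,Z)\le1$ and $\mu$ is ergodic with $\mu[z]>0$, then $h_\mu-\be\int V\,d\mu\le Z$. In case of equality, $\lambda_z(\be,Z)=1$ and $\mu$ induces on $[z]$ the Bernoulli measure with weights $W(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be ergodic with $\mu[z]>0$. Let $\hat\mu$ be the induced measure and $\nu(r)=\hat\mu[rz]$. By Kac's formula $\tau:=\sum\nu(r)|r|$ is finite. As there are at most $(\#A)^n$ words of length $n$, the entropy of $\nu$ is finite too. Abramov's formula and Jensen's inequality give
\begin{align*}
\tau\Big(h_\mu-\be\int V\,d\mu-Z\Big)&=h_{\hat\mu}+\sum_r\nu(r)\log W(r)\\
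&\le\sum_r\nu(r)\log\frac{W(r)}{\nu(r)}\le\log\lambda_z(\be,Z).
\end{align*}
The first inequality is an equality only if $\hat\mu$ is Bernoulli, and the second only if $\nu=W/\lambda_z$. This proves (2).

For (1), choose a finite set $R\subset R_z$ with $Q:=\sum_RW(r)>1$. The Bernoulli measure on $R^\N$ with weights $W(r)/Q$ is induced by an ergodic measure $\mu$, and for this measure
\begin{equation}\label{eq-finite}
\tau\Big(h_\mu-\be\int V\,d\mu-Z\Big)=\log Q>0 .
\end{equation}
Hence $\CP(\be)>Z$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{theo-criterion}}
If $\be>\be_c$ and $\mu$ is an equilibrium state, then
$$
0=h_\mu-\be\int V\,d\mu\le-(\be-\be_c)\int V\,d\mu,
$$
so $\mu(\K)=1$. Conversely, each invariant measure on $\K$ attains the value $0$. This proves (1).

For (2), let $\be<\be_c$. By Lemma~\ref{lem-induce}(1), $\lambda_z(\be,\CP(\be))\le1$ for every forbidden word $z$. Ergodic equilibrium states exist because the shift is expansive. Let $\mu$ be one. As $\CP(\be)>0$, it is not carried by $\K$, so it charges $[z]$ for some forbidden $z$. By Lemma~\ref{lem-induce}(2) it induces a Bernoulli measure with positive weights. Hence it charges $[zwz]$ for every word $w$, and it has full support.

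Lemma~\ref{lem-induce}(2) therefore applies to every forbidden $z$. It determines $\mu$, which proves uniqueness, and it gives
\begin{equation}\label{eq-implicit}
\lambda_z(\be,\CP(\be))=1\qquad(0\le\be<\be_c,\ z\text{ forbidden}).
\end{equation}

Fix $z$, and let $\CP_z(\be)$ be the pressure on the subshift $\Sigma_z$ of sequences that avoid $z$. It is attained by a measure that does not have full support in $\Sigma$, so $\CP_z(\be)<\CP(\be)$. A return word without its first letter avoids $z$. If it is long, some factor of length $|z|$ is repeated within a bounded distance of its end. So after deleting a bounded number of final letters, it extends to a point of $\Sigma_z$. By uniform continuity of $V$,
$$
\limsup_{n\to\infty}\frac1n\log\sum_{r\in R_z,\,|r|=n}e^{-\be E(r)}\le\CP_z(\be)<\CP(\be).
$$
Since $0\le E(r)\le|r|\max V$, the series $\lambda_z$ is holomorphic near $(\be,\CP(\be))$, and $\partial_Z\lambda_z<0$ at this point. The implicit function theorem, applied to \eqref{eq-implicit}, shows that $\CP$ is analytic at $\be$. \qed

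\section{Proof of Theorem~\ref{theo-fibo}}\label{sec-proof2}
Now $\K$ is the Fibonacci subshift. Until Section~\ref{subsec-general}, $V$ is $\wt V$ or $v\circ\de$ with $v$ as in \eqref{eq-v}. In both cases Theorem~\ref{theo-criterion} applies, and
$$
V(x)=\log\frac{G(\bu(x))}{G(\bu(x)')},
$$
with $G=\ell$ in the first case and $G(u)=\exp\sum_{j=1}^{|u|}v(j)$ in the second.

\subsection{Reduction to a matrix}
For $u\in U(k,l)$ put $q(u):=\sqrt{G(w_k)G(w_l)}/G(u)$, and recall $q_*$ and $b$ from Lemma~\ref{lem-dom}. For $\be>2$ and $Z\ge0$ define matrices indexed by $k,l\in\N=\{0,1,\dots\}$:
$$
T_{\be,Z}(k,l):=\sum_{u\in U(k,l)}q(u)^\be e^{-Zb(u)},\qquad
T^*_\be(k,l):=\sum_{u\in U(k,l)}q_*(u)^\be .
$$
For $Z=0$, the first matrix and Lemma~\ref{lem-loops} below are the Fibonacci versions of a construction in \cite{BCHL}, where the entries are bounded by desubstitution.

By Lemma~\ref{lem-f} both matrices are symmetric with positive entries. By Lemma~\ref{lem-f} and \eqref{eq-scaling},
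$$
T^*_\be(k,l)=t_{|k-l|}(\be).
$$
We have $q\le q_*$. For $\wt V$ this is an equality. For $v(n)=\log\frac{n+1}n$ we have $G(u)=|u|+1$, and the inequality is \eqref{eq-dom}. Increasing $v$ can only decrease $q$. Thus, with $\|\cdot\|$ the operator norm on $\ell^2(\N)$,
\begin{equation}\label{eq-TT}
T_{\be,Z}\le T^*_\be\ \text{ entrywise},\qquad\|T_{\be,Z}\|\le\|T^*_\be\|\le\Lambda(\be).
\end{equation}
In the other direction, \eqref{eq-v} and \eqref{eq-eta} give $G(u)=C\ell(u)\big(1+O(\ell(u)^{-\eps})\big)$ on $\CL$, where we take $\eps=1$ for $\wt V$. Hence
\begin{equation}\label{eq-qlow}
q(u)\ge\big(1-C\ga^{-\eps\min(k,l)}\big)\,q_*(u)\qquad(u\in U(k,l)).
\end{equation}

A \emph{loop at $k$} is a sequence $k=k_0,k_1,\dots,k_n=k$, with $n\ge1$ and $k_i\ne k$ for $0<i<n$, together with words $u_i\in U(k_{i-1},k_i)$, $1\le i\le n$.

\begin{lemma}\label{lem-loops}
Return words $r$ to $z_k$ are in bijection with loops at $k$, in such a way that $|r|=\sum_ib(u_i)$ and $e^{-E(r)}=\prod_iq(u_i)$. Consequently, with $T=T_{\be,Z}$,
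\begin{equation}\label{eq-loops}
\lambda_{z_k}(\be,Z)=\sum_{n\ge1}\ \sum_{k_1,\dots,k_{n-1}\ne k}T(k,k_1)T(k_1,k_2)\cdots T(k_{n-1},k).
\end{equation}
\end{lemma}

\begin{proof}
Let $[s_i,e_i]$, $0\le i\le n$, be the intervals at which minimal forbidden words $z_{k_i}$ occur in $rz_k$. None contains another, so we can order them with $s_i$ and $e_i$ both strictly increasing. The word $u_i$ at $[s_{i-1}+1,e_i-1]$ contains no minimal forbidden word. So it is admissible, and it lies in $U(k_{i-1},k_i)$. This defines a loop.

Conversely, given a loop, the word $a_{k_{i-1}}u_ia_{k_i}$ begins with $z_{k_{i-1}}$ and ends with $z_{k_i}$. Glue these words along the $z_{k_i}$. An additional occurrence of a minimal forbidden word would start strictly between some $s_{i-1}$ and $s_i$. It would then lie in $u_i$ or properly contain $z_{k_i}$, and both are impossible. So the two constructions are inverse to each other.

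For $x\in[rz_k]$ and $s_{i-1}<j\le s_i$, the word $\bu(\s^jx)$ occupies $[j,e_i-1]$. These words are the suffixes of $u_i$ that are longer than $w_{k_i}$. Therefore
\begin{equation}\label{eq-stretch}
s_i-s_{i-1}=|u_i|-|w_{k_i}|,\qquad\sum_{s_{i-1}<j\le s_i}V(\s^jx)=\log\frac{G(u_i)}{G(w_{k_i})}.
\end{equation}
We sum over $i$, using $k_0=k_n$ and $V(x)=V(\s^{|r|}x)$.
\end{proof}

\begin{lemma}\label{lem-norm}
Let $\be>2$, $Z\ge0$ and $k\in\N$. Then
$$
\CP(\be)\le Z\iff\|T_{\be,Z}\|\le1\iff\lambda_{z_k}(\be,Z)\le1 .
$$
\end{lemma}

\begin{proof}
Let $\phi_n$ be the $n$-th term of \eqref{eq-loops} and $\psi_n=T^n(k,k)$. Then $\psi_0=1$ and $\psi_n=\sum_{j=1}^n\phi_j\psi_{n-j}$. If $\|T\|\le1$, then for $0<s<1$ the series $\sum\psi_ns^n$ converges. This forces $\sum\phi_ns^n<1$, so $\lambda_{z_k}\le1$.

If $\lambda_{z_k}\le1$, then $\psi_n\le1$ by induction. By the Perron--Frobenius theorem, every finite principal submatrix containing the index $k$ has spectral radius at most $1$. By symmetry its norm is at most $1$, and so $\|T\|\le1$.

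In particular the last condition does not depend on $k$. Every ergodic measure not carried by $\K$ charges some $[z_k]$, so the first equivalence follows from Lemma~\ref{lem-induce}.
\end{proof}

\subsection{The norm of $T_{\be,Z}$ near the critical point}
Put
$$
\al:=\pi^2\sum_{m\ge1}m^2t_m(\be_*).
$$
For $J\subset\N$, let $T|_J$ be the matrix obtained from $T$ by replacing the entries outside $J\times J$ by $0$. Write $T^{(k)}$ for $T|_{\N\setminus\{k\}}$.

\begin{proposition}\label{prop-norm}
Let $Z=\ga^{-N}$ with $N$ real, and fix $p\in(\frac12,1)$. As $(\be,N)\to(\be_*,\infty)$,
\begin{align}
\|T_{\be,Z}\|&=\Lambda(\be)-\frac{\al+o(1)}{N^2},\label{eq-norm1}\\
\big\|T^{(\lfloor pN\rfloor)}_{\be,Z}\big\|&\le\Lambda(\be)-\frac{\al p^{-2}+o(1)}{N^2}.\label{eq-norm2}
\end{align}
\end{proposition}

The idea is that the factor $e^{-Zb}$ confines a random walk on the scales $k$ to the interval $[0,N]$. The same mechanism is familiar in physics from the inverse-square potential, see \cite{KLSS}.

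\subsubsection{Proof of Proposition~\ref{prop-norm}, Step 1: Toeplitz sections}
The first estimate below is of the classical Kac--Murdock--Szeg\H o type \cite{KMS}. We include a proof because we need uniformity in $\be$, and also the second estimate.

\begin{lemma}\label{lem-toeplitz}
Let $J=\{1,\dots,M-1\}$ and $(\be,M)\to(\be_*,\infty)$. Then
$$
\big\|T^*_\be|_J\big\|=\Lambda(\be)-(\al+o(1))M^{-2}.
$$
If moreover $k/M\to p\in(\frac12,1)$, then
$$
\big\|T^*_\be|_{J\setminus\{k\}}\big\|\le\Lambda(\be)-(\al p^{-2}+o(1))M^{-2}.
$$
\end{lemma}

\begin{proof}
For a finitely supported $\varphi:\Z\to\R$, put $(\nabla_m\varphi)_j=\varphi_{j+m}-\varphi_j$ and
$$
\CE(\varphi):=\Lambda(\be)\|\varphi\|^2-\sum_{i,j}t_{|i-j|}(\be)\varphi_i\varphi_j=\sum_{m\ge1}t_m(\be)\|\nabla_m\varphi\|^2 .
$$
For any finite set $J'\subset\N$, the difference $\Lambda(\be)-\|T^*_\be|_{J'}\|$ is the minimum of $\CE(\varphi)/\|\varphi\|^2$ over the non-zero $\varphi$ supported in $J'$.

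Take $\varphi_j=\sin(\pi j/M)$ on $J$. Then $\|\nabla_m\varphi\|\le m\|\nabla_1\varphi\|\le m\frac\pi M\|\varphi\|$. By Lemma~\ref{lem-Lambda} and the monotonicity of each $t_m$, the sum $\sum m^2t_m(\be)$ is continuous at $\be_*$. So the minimum for $J$ is at most $(\al+o(1))M^{-2}$.

For the lower bounds on the minima, take minimizers $\varphi$ with $\|\varphi\|^2=M$ along a sequence of parameters. We have to bound $\liminf M\CE(\varphi)$ from below, so we may pass to a subsequence on which $M\CE(\varphi)$ has a finite limit. Let $\Phi:\R\to\R$ be piecewise linear with $\Phi(j/M)=\varphi_j$. Then
\begin{equation}\label{eq-interp}
M\|\nabla_m\varphi\|^2=\Big\|\sum_{i=0}^{m-1}\Phi'(\cdot+i/M)\Big\|_{L^2}^2 .
\end{equation}
Since $t_1(\be_*)>0$, the case $m=1$ shows that the $\Phi'$ are bounded in $L^2$. Along a further subsequence, $\Phi$ converges uniformly and weakly in $H^1(\R)$ to a function $\Psi$. This function vanishes outside $(0,1)$ and has $\|\Psi\|_{L^2}=1$. For fixed $m$, the sum in \eqref{eq-interp} converges weakly to $m\Psi'$. Weak lower semicontinuity of the norm and Fatou's lemma give
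$$
\lim M\CE(\varphi)\ge\sum_{m\ge1}m^2t_m(\be_*)\,\|\Psi'\|_{L^2}^2 .
$$
By Wirtinger's inequality $\|\Psi'\|^2_{L^2}\ge\pi^2$. If the index $k$ has been removed, then also $\Psi(p)=0$. Wirtinger's inequality on $[0,p]$ and on $[p,1]$ then gives $\|\Psi'\|_{L^2}^2\ge\pi^2p^{-2}$.
\end{proof}

Since $T^*_\be$ is a Toeplitz matrix, the lemma applies to every translate of $J$ in $\N$.

\subsubsection{Proof of Proposition~\ref{prop-norm}, Step 2: upper bounds}
Let $J=[0,N+\sqrt N]\cap\N$. If $k\notin J$ or $l\notin J$, then \eqref{eq-b} gives $Zb(u)\ge\frac13\ga^{\sqrt N}$ on $U(k,l)$. Together with $q\le q_*$, this yields the entrywise bound
$$
T_{\be,Z}\le T^*_\be|_J+\exp\big(-\tfrac13\ga^{\sqrt N}\big)\,T^*_\be .
$$
The last term has norm $o(N^{-2})$, and $\#J\sim N$. So Lemma~\ref{lem-toeplitz} gives the upper bound in \eqref{eq-norm1}. Removing the index $\lfloor pN\rfloor$ on both sides gives \eqref{eq-norm2}.

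\subsubsection{Proof of Proposition~\ref{prop-norm}, Step 3: the lower bound}
Now let $J=[\sqrt N,N-\sqrt N]\cap\N$. For $k,l\in J$ and $u\in U(k,l)$, \eqref{eq-b} gives
$$
e^{-Zb(u)}\ge1-3Z\ell(u)\ge1-3\ga^{-\sqrt N}q_*(u)^{-1}.
$$
With \eqref{eq-qlow} we obtain, for large $N$ and $k,l\in J$,
$$
T_{\be,Z}(k,l)\ge\big(1-C\ga^{-\eps\sqrt N}\big)\Big(T^*_\be(k,l)-3\ga^{-\sqrt N}T^*_{\be-1}(k,l)\Big).
$$
Because $\be_*>3$, the norm $\|T^*_{\be-1}\|\le\Lambda(\be-1)$ stays bounded. Testing against the positive eigenvector of $T^*_\be|_J$ gives $\|T_{\be,Z}\|\ge\|T^*_\be|_J\|-o(N^{-2})$. Since $\#J\sim N$, Lemma~\ref{lem-toeplitz} completes the proof of \eqref{eq-norm1}. \qed

\subsection{End of the proof of assertions (1)--(3)}
\subsubsection{The critical point and the singularity}
By \eqref{eq-TT}, $\|T_{\be_*,0}\|\le1$. So $\CP(\be_*)=0$ by Lemma~\ref{lem-norm}.

For $\be<\be_*$, fix $s>0$ and take $N=s(\be_*-\be)^{-1/2}$. By \eqref{eq-norm1},
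$$
\|T_{\be,\ga^{-N}}\|-1=(\be_*-\be)\big(|\Lambda'(\be_*)|-\al s^{-2}+o(1)\big)\qquad\text{as }\be\uparrow\be_* .
$$
Let $s_*=(\al/|\Lambda'(\be_*)|)^{1/2}=\kappa/\log\ga$. For $\be$ close enough to $\be_*$, Lemma~\ref{lem-norm} shows that $\CP(\be)>\ga^{-N}$ if $s>s_*$, and that $\CP(\be)\le\ga^{-N}$ if $s<s_*$. This proves (2), and also that $\be_c=\be_*$.

\subsubsection{Uniqueness for $\be\ge\be_*$}
The case $\be>\be_*$ is covered by Theorem~\ref{theo-criterion}. Let $\lambda^*_k$ be the sum \eqref{eq-loops} for the matrix $T^*_{\be_*}$. Lemma~\ref{lem-norm}, applied to $\wt V$, gives $\lambda_k^*\le1$ for all $k$. Adding $1$ to all indices turns each term of $\lambda^*_k$ into an equal term of $\lambda^*_{k+1}$, and the term with indices $k+1,0,k+1$ does not arise in this way. Hence
$$
\lambda_{z_k}(\be_*,0)\le\lambda^*_k<\lambda^*_{k+1}\le1 .
$$
By Lemma~\ref{lem-induce}(2), no ergodic equilibrium state at $\be_*$ charges any $[z_k]$. So $\mu_\K$ is the only equilibrium state, and (1) is proved.

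\subsubsection{Smoothness}
The pressure is analytic on $[0,\be_*)$ by Theorem~\ref{theo-criterion}, and it vanishes exactly on $[\be_*,\infty)$. To prove (3), it remains to show that for each $j\ge1$ the derivative $\CP^{(j)}(\be_0)$ tends to $0$ as $\be_0\uparrow\be_*$.

Fix $p\in(\frac12,1)$ with $(2j-1)(1-p)<1$. The constants below may depend on $j$ and $p$, but not on $\be_0$, which we take in $(3,\be_*)$ and close to $\be_*$. Write $Z_0=\CP(\be_0)=\ga^{-N}$ and $k=\lfloor pN\rfloor$. Assertion (2) gives $\Lambda(\be_0)=1+(\al+o(1))N^{-2}$. So by \eqref{eq-norm2},
$$
\|T^{(k)}_{\be_0,Z_0}\|\le1-2cN^{-2}.
$$

Consider $T=T_{\be,Z_0(1+y)}$ for complex $\be$ and $y$ with $|\be-\be_0|<\frac12$ and $|y|<1$. Its entries are holomorphic. Since $q\le q_*<1$, they are bounded in modulus by those of $T^*_{5/2}$. So $T$ is a holomorphic operator-valued function with norm at most $\Lambda(5/2)$. By Cauchy's estimates, $\|T^{(k)}\|\le1-cN^{-2}$ on a polydisc of radius $c'N^{-2}$ around $(\be_0,0)$. On this polydisc the function
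$$
F(\be,y):=T(k,k)+\sum_{i,l\ne k}T(k,i)\,\big({\rm Id}-T^{(k)}\big)^{-1}(i,l)\,T(l,k)
$$
is holomorphic and $O(N^2)$. By Cauchy's estimates again, its partial derivatives of order at most $j$ at $(\be_0,0)$ are $O(N^{2j+2})$.

For real arguments, \eqref{eq-loops} shows that $F(\be,y)=\lambda_{z_k}(\be,Z_0(1+y))$. By \eqref{eq-implicit}, the function $y(\be):=\CP(\be)/Z_0-1$ solves $F(\be,y(\be))=1$ near $\be_0$. By Lemma~\ref{lem-loops} and \eqref{eq-b}, each return word to $z_k$ has length at least $\ga^k/3$. The weights $W(r)$ at $(\be_0,Z_0)$ add up to $1$, so
$$
|\partial_yF(\be_0,0)|=Z_0\sum_r|r|\,W(r)\ge\tfrac13Z_0\ga^k\ge\tfrac15Z_0^{1-p}.
$$
Implicit differentiation expresses $y^{(j)}(\be_0)$ as a fixed polynomial in the partial derivatives of $F$ of order at most $j$, divided by $(\partial_yF)^{2j-1}$. Therefore
$$
|\CP^{(j)}(\be_0)|=Z_0\,|y^{(j)}(\be_0)|\le C\,N^{C}\,\ga^{-N(1-(2j-1)(1-p))}.
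$$
This tends to $0$, since $N\to\infty$ as $\be_0\uparrow\be_*$.

\subsection{The general case $V=g/\de$}\label{subsec-general}
We have $\be_c<\infty$ by Corollary~\ref{cor-main}. For the lower bound in \eqref{eq-leaf} we may assume, after rescaling $V$, that $\int g\,d\mu_\K=1$. We use averaging by unique ergodicity, as in the proof of \cite[Theorem 1]{BL2}.

Fix $\be\in(2,\be_*)$. The pressure of $\wt V$ at $\be$ is positive. By Lemmas~\ref{lem-loops} and \ref{lem-norm} there is a finite family of loops at $0$ with
$$
Q:=\sum_{\text{loops}}\prod_iq_*(u_i)^\be>1 .
$$
Applying $f^j$ to all their words gives loops at $j$ with the same values of $q_*$, and hence a finite set of return words to $z_j$. Let $\mu_j$ be the measure built from this set and from $\wt V$ in the proof of Lemma~\ref{lem-induce}, with $Z=0$. Let $\tau_j$ be its mean return time. By \eqref{eq-finite},
\begin{equation}\label{eq-muj}
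\tau_j\Big(h_{\mu_j}-\be\int\wt V\,d\mu_j\Big)=\log Q .
\end{equation}

Let $u\in U(k,l)$ be one of the finitely many words in the original loops. Put $n_0=|w_{l+j}|$ and $n_1=|f^j(u)|$. By \eqref{eq-scaling} and \eqref{eq-eta}, $n_0\to\infty$ and $n_1/n_0\to\ell(u)/\ga^l$ as $j\to\infty$. Over the positions associated with $f^j(u)$ in \eqref{eq-stretch}, the sum of $\wt V$ equals $\log(\ell(u)/\ga^l)$. The sum of $V$ has the form
$$
\sum_{n_0<n\le n_1}\frac{g(\s^{n_1-n}x)}n\qquad\text{with }x\in[f^j(u)].
$$
By uniform continuity of $g$, replacing $x$ by a point of $\K\cap[f^j(u)]$ changes this sum by $o(1)$. By unique ergodicity, sums of $g-1$ over orbit segments in $\K$ of length at most $n_1$ are uniformly $o(n_1)$. Summation by parts then shows that the sum of $V$ equals
$$
\sum_{n_0<n\le n_1}\frac1n+\frac{o(n_1)}{n_0}+o(1)=\log\frac{\ell(u)}{\ga^l}+o(1),
$$
uniformly in $x$.

Thus the sum of $(V-\wt V)\circ\s$ over each of our return words is uniformly $o(1)$, and so $\tau_j\int(V-\wt V)\,d\mu_j\to0$. By \eqref{eq-muj}, $h_{\mu_j}-\be\int V\,d\mu_j>0$ for large $j$. Hence $\be_c\ge\be_*$, and the proof of Theorem~\ref{theo-fibo} is complete. \qed

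\end{document}
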